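# Noncommutative Symmetric Functions on an Arbitrary Algebra

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $x_1,\dots,x_n$ be noncommuting roots of a monic polynomial of degree $n$. Gelfand and Retakh [GR1], [GR2] factored this polynomial as $(t-y_n)\cdots(t-y_1)$, where $y_k$ is the conjugate of $x_k$ by a Vandermonde quasideterminant. It follows that the functions
$$\Lambda_k=\sum_{i_1<\dots<i_k}y_{i_k}\cdots y_{i_1}$$
are symmetric in $x_1,\dots,x_n$. As the main theorem on symmetric functions they proposed the converse [GR2, Conjecture 3.3.6]: a polynomial $P(y_1,\dots,y_n)$ which is symmetric in the $x_i$ is a polynomial in the $\Lambda_k$. They settled the case $n=2$, and Wilson [W] proved the conjecture for all $n$.

Wilson's theorem concerns free variables, and the classical theorem concerns commuting ones. Neither applies to the algebras in between, because a polynomial can be symmetric on a given algebra without being symmetric in free variables. For example, if $n=2$, then $[y_1,y_2]^2$ is symmetric on the quaternions and is not a polynomial in $\Lambda_1,\Lambda_2$ there.

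We prove a form of the theorem that holds for every algebra $R$ and every $d\ge1$:

*If $P$ is symmetric on $M_{d+1}(R)$, then on $M_d(R)$ it is a polynomial in $\Lambda_1,\dots,\Lambda_n$.*

Wilson's theorem is the case of a free algebra $R$. The loss of one in the size cannot be avoided. In characteristic zero we show that the statement without loss is true on an algebra exactly when the algebra satisfies no polynomial identity or satisfies $[[a,b],c]=0$.

We also find all symmetric polynomials, with arbitrary coefficients, over every skew-field with infinite centre and over matrices of any fixed size. As a consequence, for $P$ of degree less than $2d$ the conclusion of Wilson's theorem already follows from symmetry on $d\times d$ matrices. The bound $2d$ is sharp when $n\ge 2d$.

Two earlier results are close to these. For *linear* actions of reflection groups, Domokos [Do] showed that the triple commutator identity decides whether the invariants of a relatively free PI algebra are relatively free. For another birational action of the symmetric group on factorizations of matrix polynomials, Lam and Pylyavskyy described the polynomial invariants (see [L, Theorem 4.4]). We use the classical description of matrix roots by eigenvectors [GLR] (see also [FS], [O]), Razmyslov's absorption of traces [R], and theorems of Amitsur, Kemer and Solomon, which are stated where needed. Wilson's theorem is not used.

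Chapter I contains definitions and lemmas. The main theorem is proved in Chapter II. Chapter III treats skew-fields and matrices, and Chapter IV gives the classification of algebras.

## I. Symmetric polynomials on an algebra

### §1.1 Definitions

Throughout, $K$ is an infinite field, $n\ge2$, and algebras are associative $K$-algebras with unit. The variables $t$ and $h$ are central. We write $[k]=\{1,\dots,k\}$.

**I.1.1. The variables $y_k$.** For any $y=(y_1,\dots,y_n)$ define $\Lambda(y)=(\Lambda_1,\dots,\Lambda_n)$ by
$$(t-y_n)\cdots(t-y_1)=t^n-\Lambda_1t^{n-1}+\dots+(-1)^n\Lambda_n. \tag{1.1}$$
For $L=\sum c_kt^k$ put $L(x)=\sum c_kx^k$. This is the remainder of $L$ on right division by $t-x$. We call $x$ a *root* of $L$ if $L(x)=0$.

Given $x=(x_1,\dots,x_n)$, put $L_0=1$ and
$$v_k=L_{k-1}(x_k),\qquad y_k=v_kx_kv_k^{-1},\qquad L_k=(t-y_k)L_{k-1}. \tag{1.2}$$
The $v_k$ are the Vandermonde quasideterminants of [GR2]. We call $x$ *generic* if they are invertible for every ordering of $x$. For $\sigma\in S_n$ write $\sigma x=(x_{\sigma(1)},\dots,x_{\sigma(n)})$, $y=y(x)$ and $y^\sigma=y(\sigma x)$.

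The polynomial $L_k$ vanishes at $x_1,\dots,x_k$, and it is the only monic polynomial of degree $k$ that does so. To see uniqueness, expand a polynomial of lower degree in $L_0,\dots,L_{k-1}$ and evaluate it successively at $x_1,\dots,x_k$. In particular $\Lambda(y^\sigma)=\Lambda(y)$. This is the Vieta theorem of [GR1], [GR2].

**I.1.2. Symmetry.** An algebra may have very few invertible elements, so we test symmetry near scalar points. Call $\mu\in K^n$ *regular* if its entries are distinct. Then $\mu+z$ is generic in the algebra $K\langle\!\langle z_1,\dots,z_n\rangle\!\rangle$ of noncommutative power series, and
$$y(\mu+z)=\mu+z+(\text{terms of degree}\ge2). \tag{1.3}$$
The coefficients are rational in $\mu$, with poles only on the hyperplanes $\mu_i=\mu_j$.

Polynomials are elements of $K\langle y\rangle$ unless we say otherwise. A polynomial *with coefficients in $R$* is an element of the free product $R*_KK\langle y\rangle$.

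**Definition 1.1.1.** A polynomial $P$, possibly with coefficients in $R$, is *symmetric on $R$* if $P(y^\sigma)=P(y)$ in $R[[h]]$ for all $\sigma\in S_n$ and all $x=\mu+hz$ with $\mu$ regular and $z\in R^n$.

Equivalently, every homogeneous component of the expansion of $P(y^\sigma)-P(y)$ at $x=\mu+z$ is an identity of $R$. Since $K$ is infinite, identities of $R$ persist in power series rings over $R$ and under extension of scalars. So the equality holds for all series $x$ with constant term $\mu$, and symmetry is preserved when $K$ is extended. The homogeneous components of a symmetric polynomial are symmetric, because $y(cx)=cy(x)$ for $c\in K^\times$.

**Lemma 1.1.2.** *Let $R$ be a finite-dimensional algebra or a skew-field. Then $P$ is symmetric on $R$ if and only if $P(y^\sigma)=P(y)$ for all $\sigma$ and all generic $x\in R^n$.*

*Proof.* In finite dimension, both conditions say that a rational map on $R^n$, regular at $\mu$, is zero.

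Let $R$ be a skew-field. For $x=\mu+hz$ the computation takes place in the skew-field $R(h)$. A nonzero element of $R(h)$ has a nonzero value at $h=c$ for all but finitely many $c\in K$. So if $P(y^\sigma)\ne P(y)$ for $\mu+hz$, the same is true for some generic $\mu+cz$.

For the converse we may take $K$ to be the centre of $R$. It then follows from the finite-dimensional case, or from Theorem 3.1.1 i) and the Vieta theorem. This converse is not used in the proof of that theorem. ∎

### §1.2 Two lemmas

**Lemma 1.2.1.** *Let $a,b\in K^n$ satisfy $a_j\ne b_i$ for all $i<j$. Then*
$$J(a,b):\ v\mapsto\sum_iv_i\prod_{j>i}(t-a_j)\prod_{j<i}(t-b_j)$$
*is a bijection from $K^n$ to the polynomials of degree less than $n$.*

*Proof.* If $v$ is in the kernel, setting $t=b_1$ gives $v_1=0$. Divide by $t-b_1$ and repeat. ∎

The linear part of (1.1) at $y=\mu$ is $-J(\mu,\mu)$. It is therefore invertible for regular $\mu$.

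**Lemma 1.2.2.** *Let $P$ be symmetric on an algebra $A$. Let $x_1,x_2$ be roots of $t^2-st+p$ with $x_2-x_1$ invertible. Then*
$$P(x_1,s-x_1,y_3,\dots,y_n)=P(x_2,s-x_2,y_3,\dots,y_n) \tag{1.4}$$
*in each of the following cases:*

i) *$A$ is finite-dimensional and all these elements lie in $A$;*

ii) *$A=M_2(R)$, and all these elements lie in $A[[h]]$ and have constant terms in $M_2(K)$.*

*Proof.* Put $e=x_2-x_1$. By the uniqueness in I.1.1, we have $s-x_1=ex_2e^{-1}$ and $s-x_2=ex_1e^{-1}$. So the difference of the two sides of (1.4) is a polynomial $E(w)$ in $w=(x_1,x_2,y_3,\dots,y_n)$ and $e^{-1}$.

If $w$ comes from a generic $x$, then $E(w)=P(y)-P(y^{(12)})$. By (1.3), $x\mapsto w$ is an invertible formal change of variables at $\mu$. Hence all homogeneous components of $E(\mu+z)$ are identities of $A$. In case i), $E$ is a rational map with zero Taylor series, so $E=0$.

In case ii), let $w^0$ be the constant term of $w$. Fix $w-w^0$ and let $w^0$ vary in $M_2(K)^n$. The coefficient of $h^k$ in $E(w)$ is a rational function of $w^0$ with values in a finite-dimensional subspace of $A$. It is regular wherever $x_2^0-x_1^0$ is invertible. Substituting $w^0=\mu+h'\xi$, with a second central variable $h'$, shows that its Taylor series at $\mu$ is zero. So it vanishes. ∎

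## II. The main theorem

### §2.1 Statement

**Theorem 2.1.1.** *Let $R$ be any algebra and let $d\ge1$. If $P\in K\langle y\rangle$ is symmetric on $M_{d+1}(R)$, then there is a noncommutative polynomial $Q$ over $K$ such that*
$$P(y)=Q(\Lambda_1(y),\dots,\Lambda_n(y))\qquad\text{for all }y\in M_d(R)^n.$$
*For $d=1$ the same holds for polynomials $P$ and $Q$ with coefficients in $R$.*

*Remark.* A polynomial which is symmetric in the free skew-field is symmetric on every algebra. Taking $R=K\langle y\rangle$ and $d=1$ gives Wilson's theorem. By Theorem 4.1.1, there is no $d$ for which $M_{d+1}(R)$ can be replaced by $M_d(R)$ in the hypothesis for all $R$.

### §2.2 Proof of Theorem 2.1.1

We may assume that $P$ is homogeneous of degree $m$.

**II.2.1. Reduction to a quadratic factor.** For regular $\mu$, the equation $\Lambda(y)=\Lambda(\mu)+u$ has a unique solution $y=\eta(\mu;u)\in K\langle\!\langle u\rangle\!\rangle^n$ with constant term $\mu$. Write
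$$P(\eta(\mu;u))=\sum_{k\ge0}Q_k(\mu;u),$$
with $Q_k$ homogeneous of degree $k$ in $u$.

By a *polynomial map* between vector spaces we mean a finite sum of maps $w\mapsto\psi(w,\dots,w)$ with $\psi$ multilinear over $K$.

**Proposition 2.2.1.** *Let $P$, possibly with coefficients in $A$, be symmetric on an algebra $A$. Suppose that*
$$P(y)=\Psi(y_1+y_2,\ y_2y_1,\ y_3,\dots,y_n)\qquad(y\in A^n) \tag{2.1}$$
*for a polynomial map $\Psi:A^n\to A$. Then for every regular $\mu$,*
$$P(y)=\sum_{k\le m}Q_k\bigl(\mu;\Lambda(y)-\Lambda(\mu)\bigr)\qquad(y\in A^n). \tag{2.2}$$

*Proof.* Fix $u\in A^n$. Then $Q_k(\mu;u)$ is a rational function of $\mu$ with values in a finite-dimensional subspace of $A$. Its poles lie on the hyperplanes $\mu_i=\mu_j$.

This function is symmetric in $\mu$. Indeed, by (1.3) we have $\eta(\mu;hu)=y(x)$ for some $x\in A[[h]]^n$ with constant term $\mu$. The Vieta theorem and uniqueness give $y^\sigma=\eta(\sigma\mu;hu)$, and $P(y^\sigma)=P(y)$.

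It has no pole along $\mu_1=\mu_2$. To see this, consider the map
$$(q,y_3,\dots,y_n)\mapsto(t-y_n)\cdots(t-y_3)\,q,$$
where $q$ is a monic quadratic. Its linear part at $q=(t-\mu_1)(t-\mu_2)$, $y_j=\mu_j$ is invertible whenever these factors are pairwise coprime. So the coefficients of the series $\eta_1+\eta_2,\ \eta_2\eta_1,\ \eta_3,\dots,\eta_n$ have no pole along $\mu_1=\mu_2$. Now apply (2.1).

By symmetry there are no poles at all, so $Q_k(\mu;u)$ is polynomial in $\mu$. Rescaling the $u_j$ separately shows that the same is true of its component of each multidegree $(k_1,\dots,k_n)$ in $u$. Since $\Lambda_j$ has degree $j$, this component is homogeneous in $\mu$ of degree $m-\sum jk_j\le m-k$. Hence $Q_k(\mu;\cdot)$ is an identity of $A$ for $k>m$.

This proves (2.2) for $y=\mu+hz$. Both sides are polynomial in $h$, so we may set $h=1$. ∎

Note that the polynomial on the right of (2.2) does not depend on $A$.

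**II.2.2. The case $d=1$.** Take a regular $\mu$ with $\mu_1\ne0$, and let $y=\mu+hz$ with $z\in R^n$. By (1.3), $y=y(x)$ for some $x\in R[[h]]^n$ with constant term $\mu$. Put $s=y_1+y_2$ and $p=y_2y_1$. The matrices
$$X=\begin{pmatrix}x_1&0\\0&x_2\end{pmatrix},\qquad C=\begin{pmatrix}0&1\\-p&s\end{pmatrix} \tag{2.3}$$
are both roots of $t^2-st+p$, where $R[[h]]$ is embedded diagonally in $M_2(R)[[h]]$. The constant term of $C-X$ has determinant $\mu_1(\mu_2-\mu_1)\neq0$. Lemma 1.2.2 gives
$$P(X,s-X,y_3,\dots,y_n)=P(C,s-C,y_3,\dots,y_n).$$
The upper left entry on the left is $P(y)$. On the right it is a fixed noncommutative polynomial in $s,p,y_3,\dots,y_n$. Setting $h=1$ gives (2.1) for $A=R$, and Proposition 2.2.1 finishes the proof. Coefficients in $R$ are allowed throughout.

**II.2.3. The case $d\ge2$: exchanging two eigenvalues.** We prove (2.2) for $A=M_d(R)$.

Let $F$ be the quotient of a free algebra on $nd^2$ generators by the identities of $R$. It is graded, and every $n$-tuple in $M_d(R)$ is an image of an $n$-tuple in $M_d(F)$. So it is enough to treat the algebras $F/F_{\ge N}$ in place of $R$. The hypothesis passes to them, since an identity of $M_{d+1}(R)$ is a system of identities of $R$. After extending scalars, we may therefore assume that $K$ is algebraically closed, $R$ is finite-dimensional and $R/\operatorname{rad}R=K$. A bar denotes reduction modulo the radical.

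Let $q=t^2-st+p$ with $s,p\in A$, and let $C\in M_{2d}(R)$ be as in (2.3). It acts on the right $R$-module $R^{2d}$. A matrix $x$ is a root of $q$ if and only if its graph $\{(v,xv)\}$ is $C$-stable. Two matrices have invertible difference if and only if their graphs are complementary.

Call $q$ *general* if $\bar C$ has $2d$ distinct eigenvalues and the upper halves of any $d$ vectors of an eigenbasis are independent. General $q$ contain a dense open subset of $A^2$. Indeed, the $\bar q$ with distinct eigenvalues are parametrized by an open set of $2d$-tuples of pairs (upper half of an eigenvector, eigenvalue), and on this set independence is a dense open condition.

Let $q$ be general. The generalized eigenspaces of the $K$-linear operator $C$ are right submodules and direct summands. Since $R$ is local, they are free of rank one. Thus
$$R^{2d}=\bigoplus_{i=1}^{2d}w_iR,\qquad Cw_i=w_ia_i,\qquad w_i=(v_i,v_ia_i),$$
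where $a_i\in R$ and the $\bar a_i$ are distinct. A $C$-stable direct summand is the sum of its intersections with the $w_iR$. Each intersection is a direct summand of $w_iR$, so it is $0$ or $w_iR$. Hence the roots of $q$ are exactly the matrices $x_S$ with graphs $\bigoplus_{i\in S}w_iR$, where $|S|=d$.

**Lemma 2.2.2.** *For general $q$ and any $y_3,\dots,y_n\in A$, the value $P(x_S,s-x_S,y_3,\dots,y_n)$ does not depend on $S$.*

*Proof.* It suffices to compare $S=T\cup\{i\}$ with $S'=T\cup\{j\}$. Let $\ell\in R[t]$ be the monic quadratic with roots $a_i,a_j$, and consider $q\oplus\ell$ over $M_{d+1}(R)$. Its companion matrix $\tilde C$ is the direct sum of those of $q$ and $\ell$. The second summand has the basis $w_i'=(1,a_i)$, $w_j'=(1,a_j)$, with $\tilde Cw'_i=w'_ia_i$ and $\tilde Cw'_j=w'_ja_j$.

For $c\in K$, the submodule spanned by
$$w_k\ \ (k\notin T\cup\{i,j\}),\qquad w_i+w_i',\qquad cw_j+w_j'$$
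is $\tilde C$-stable. It is a graph for $c=0$, and hence also for some $c\ne0$. For this $c$ it is the graph of a root $X$ of $q\oplus\ell$.

The graph of the root $x_S\oplus a_j$ is spanned by the $w_k$ with $k\in T$, together with $w_i$ and $w_j'$. So it is complementary to the graph of $X$. The same is true for the root $x_{S'}\oplus a_i$. Apply Lemma 1.2.2 twice on $M_{d+1}(R)$, with $y_k\oplus0$ in place of $y_k$ for $k\ge3$. It shows that $x_S\oplus a_j$ and $x_{S'}\oplus a_i$ give the same value of $P$. Compare the upper left blocks. ∎

**II.2.4. The case $d\ge2$: absence of denominators.** Expand the $K$-coordinates of $P(y)$ in monomials in the coordinates of $y_3,\dots,y_n$, and let $f(y_1,y_2)$ be a nonzero coefficient. It is a homogeneous polynomial function on $A^2$. By Lemma 2.2.2 it is constant on the general fibres of
$$\pi:A^2\to A^2,\qquad\pi(y_1,y_2)=(y_1+y_2,\ y_2y_1).$$

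The kernel of $d\pi$ consists of the pairs $(z,-z)$ with $y_2z=zy_1$. So $\pi$ is étale wherever $\bar y_1$ and $\bar y_2$ have no common eigenvalue. In particular $\pi$ is dominant and separable. Therefore $f=(a/b)\circ\pi$ for coprime polynomial functions $a,b$ of $(s,p)$. They are homogeneous when $s$ has weight 1 and $p$ has weight 2.

If $\pi$ is étale at $y$, then $b$ divides $a$ in the local ring at $\pi(y)$, by faithful flatness. Hence $b(\pi(y))\ne0$.

Suppose that $b$ is not constant, and restrict it to $M_d(K)^2$. It vanishes at $q=t^2$ and does not vanish at $q=t(t-1)$. So its zero set is a hypersurface $H$ that does not contain $t(t-1)$.

Let $\Sigma\subset M_d(K)^2$ be the proper closed set of those $q$ for which $\det q(t)$ has a multiple root. If $q\notin\Sigma$, the upper halves of the eigenvectors of $C$ span $K^d$. So $q$ has a root $x$, and $x$ and $s-x$ have no common eigenvalue. Hence $H\subset\Sigma$.

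The set $\Sigma$ is irreducible. Indeed, it consists of the translates $q(t-\lambda)$ of the elements of
$$\Sigma_0=\{\det p=0,\ \operatorname{tr}(\operatorname{adj}(p)s)=0\}.$$
Each component of $\Sigma_0$ has codimension at most 2, so none lies in the set $\operatorname{rank}p\le d-2$, which has codimension 4. Over the irreducible variety of matrices $p$ of rank $d-1$, the set $\Sigma_0$ is a vector bundle.

Thus $H=\Sigma$. But $t(t-1)\in\Sigma$ because $d\ge2$, a contradiction.

So $b$ is constant and (2.1) holds. The polynomial $P$ is symmetric on $M_d(R)$, which satisfies all identities of $M_{d+1}(R)$. Proposition 2.2.1 completes the proof of Theorem 2.1.1. ∎

## III. Skew-fields and matrices

### §3.1 Generators and relations

**III.1.1. Statement.** Let $D$ be a skew-field with centre $K$, or a finite-dimensional central simple $K$-algebra.

Suppose first that $\dim_KD=d^2<\infty$. Then $D\otimes D^{\rm op}=\operatorname{End}_KD$, so polynomials with coefficients in $D$ give all polynomial maps $D^n\to D$. It is therefore enough to describe the symmetric $K$-valued polynomial functions of $y$.

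Let $\chi_i(t)$ be the reduced characteristic polynomial of $y_i$. For $y=y(x)$ it is also that of $x_i$. Consider three algebras of functions on $D^n$:

- $\mathcal B$, generated by the coordinates of $\Lambda_1,\dots,\Lambda_n$;
- $\mathcal S$, generated by the coefficients of $\chi_1,\dots,\chi_n$;
- $\mathcal C$, generated by the coefficients of $\chi_1\cdots\chi_n$.

All three are polynomial rings (for $\mathcal B$, use Lemma 1.2.1). The product $\chi_1\cdots\chi_n$ is the reduced norm of (1.1), so $\mathcal C\subset\mathcal B\cap\mathcal S$. The group $S_n$ acts on $\mathcal S$ by permuting the $\chi_i$.

**Theorem 3.1.1.**

i) *If $\dim_KD=\infty$, a polynomial with coefficients in $D$ is symmetric on $D$ if and only if it is a polynomial in $\Lambda_1,\dots,\Lambda_n$ with coefficients in $D$.*

ii) *If $\dim_KD=d^2$, multiplication identifies $\mathcal B\otimes_{\mathcal C}\mathcal S^{S_n}$ with the algebra of all symmetric polynomial functions $D^n\to K$. In characteristic zero this is a free $\mathcal B$-module of rank*
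$$\frac{(nd)!}{n!\,(d!)^n}.$$

*Example.* Let $n=d=2$ and $\operatorname{char}K=0$. A basis is $1,\tau,\tau^2$, where $\tau=\operatorname{tr}y_1\operatorname{tr}y_2$ is a root of the cubic resolvent of $\chi_1\chi_2$. If $a,b$ are the traceless parts of $y_1,y_2$, then
$$[y_1,y_2]^2=(\operatorname{tr}ab)^2-\operatorname{tr}a^2\operatorname{tr}b^2\in\tau^2+\mathcal B\tau+\mathcal B.$$
This is the example from the Introduction.

**III.1.2. Proof of part i).** Amitsur's theorem [A] states that if a skew-field $D$ has infinite dimension over its centre $K$, then no nonzero element of $D*_KK\langle z\rangle$ vanishes on $D$.

So if $P$ is symmetric on $D$, the expansions of $P(y^\sigma)-P(y)$ are zero, and $P$ is symmetric on $M_2(D)$. By Theorem 2.1.1 some difference $P-Q(\Lambda)$ vanishes on $D$, and so it is zero. The converse is the Vieta theorem. ∎

**III.1.3. Proof of part ii).** We may assume that $K$ is algebraically closed and $D=M_d(K)$. The case $d=1$ is classical, so let $d\ge2$. Put $N=nd$ and $\mathcal Z=\mathcal B\otimes_{\mathcal C}\mathcal S$. The ring $\mathcal S$ of partially symmetric polynomials is free of rank $N!/(d!)^n$ over $\mathcal C$, so $\mathcal Z$ is free of this rank over $\mathcal B$.

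*Step 1. A parametrization.* Let $W$ be the affine space of data $(f_1,\dots,f_n;g)$, where the $f_i\in K[t]$ are monic of degree $d$ and $g$ is a column of $d$ polynomials of degree less than $N$. For $T\subset[n]$ put $f_T=\prod_{i\in T}f_i$. Let $\Delta_T\in K[W]$ be the determinant of the map
$$\{\text{rows }r\in K[t]^d\text{ of degree}<|T|\}\to K[t]/(f_T),\qquad r\mapsto rg.$$
For any fixed $f_1,\dots,f_n$ it is nonzero at $g_j=t^{(j-1)|T|}$.

Where $\Delta_T\ne0$, there is a unique monic matrix polynomial $L_T$ of degree $|T|$ with $L_Tg\equiv0\pmod{f_T}$. The rows $r$ with $rg\equiv0\pmod{f_T}$ are the left multiples of $L_T$. Hence $K[t]^d/K[t]^dL_T\cong K[t]/(f_T)$, and $\det L_T=f_T$.

Work over $K(W)$ and write $L_{\{i\}}=t-x_i$. Then $L_T(x_i)=0$ for $i\in T$. For $i\notin T$ the matrix $L_T(x_i)$ is invertible. Indeed, if a constant row $r$ kills it, then $rL_Tg$ is divisible by both $f_i$ and $f_T$, and $\Delta_{T\cup\{i\}}\ne0$ forces $r=0$.

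Thus $x$ is generic, and the polynomials (1.2) for $\sigma x$ are the $L_{\sigma[k]}$. So the only denominators in $y^\sigma$ are the $\Delta_{\sigma[k]}$.

*Step 2. The $\Delta_T$ are pairwise coprime.* Adjoin the roots $\lambda_1,\dots,\lambda_N$ of $f_{[n]}$ and use the vectors $g_a=g(\lambda_a)$ as coordinates. Up to a factor in $K(\lambda)^\times$, $\Delta_T$ is the determinant with columns
$$(g_a,\lambda_ag_a,\dots,\lambda_a^{|T|-1}g_a),\qquad f_T(\lambda_a)=0.$$
It is linear in each of these $g_a$, so its irreducible factors over $K(\lambda)$ partition the roots of $f_T$. The partition is invariant under all permutations of these roots. No block is a single point, because each factor spans an $SL_d$-stable line and $d\ge2$. So for $T\neq\emptyset$ there is just one block.

Hence the $\Delta_T$ with $T\ne\emptyset$ are irreducible and pairwise nonproportional over $K(\lambda)$. A common factor of two of them in $K[W]$ would depend only on the $f_i$. Step 1 shows that such a factor is constant.

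Now let $F$ be a symmetric polynomial function, and let $\sigma$ reverse the order. Then $[k]\ne\sigma[l]$ for $0<k,l<n$. Comparing denominators in $F(y)=F(y^\sigma)$ shows that $F(y)$ is regular on $W^0=\{\Delta_{[n]}\ne0\}$.

*Step 3. Descent to $\mathcal Z$.* The ring $\mathcal B$ is the coordinate ring of the space of monic matrix polynomials $L$ of degree $n$. Let $B'$ be the set of those $L$ for which $L(\lambda)$ has corank at most 1 for all $\lambda\in K$. Its complement has codimension at least 3.

For $b\in B'$ the $K[t]$-module $K[t]^d/K[t]^db$ is cyclic. Let $\mathcal B_b$ be the local ring at $b$, and put $\mathcal O=\mathcal Z\otimes_{\mathcal B}\mathcal B_b$. Lifting a cyclic vector gives, for the universal $L$,
$$\mathcal O[t]^d/\mathcal O[t]^dL\cong\mathcal O[t]/(\det L).$$
The images of the standard rows form a column $g$ over $\mathcal O$ for which $\Delta_{[n]}$ is a unit and $L_{[n]}=L$. This defines a homomorphism $\theta:K[W^0]\to\mathcal O$. Its composition with the map $\mathcal Z\to K[W^0]$, given by $L=L_{[n]}$ and $\chi_i=f_i$, is the inclusion $\mathcal Z\subset\mathcal O$.

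Let $\mathcal Y$ be the ring of polynomial functions of $y$. We have shown that the composition $\mathcal Z\to\mathcal Y\to K(W)$ is injective. Since $\mathcal Z$ and $\mathcal Y$ both have dimension $nd^2$, each of the two maps is injective.

Over $K(W)$, the rows $r$ with $rg\equiv0\pmod{f_T}$ are the sums of multiples of $L$ and of $f_T$. So $L_T$ is the unique solution of a linear system over $\operatorname{Frac}\mathcal Z$. Therefore $\mathcal Y\subset\operatorname{Frac}\mathcal Z$.

Write $cF=a$ with $a,c\in\mathcal Z$ and $c\ne0$. Applying $\theta$ gives $F=\theta(F)\in\mathcal O$. So the coordinates of $F$ in a $\mathcal B$-basis of $\mathcal Z$ are regular on $B'$, and hence everywhere. Thus $F\in\mathcal Z$.

*Step 4. Invariants.* Replacing $y$ by $y^\sigma$ fixes $\mathcal B$ and permutes the $\chi_i$. So the symmetric functions form the algebra $\mathcal Z^{S_n}$.

The $N$ nonleading coefficients of $\det L$ and the off-diagonal entries of the $\Lambda_k$ vanish together only at $L=t^n$. They form a homogeneous system of parameters of $\mathcal B$, so $\mathcal B$ is free over $\mathcal C$. It follows that $\mathcal Z^{S_n}=\mathcal B\otimes_{\mathcal C}\mathcal S^{S_n}$.

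In characteristic zero $\mathcal S^{S_n}$ is a graded direct summand of $\mathcal S$. So it is free over $\mathcal C$, of rank $N!/(n!(d!)^n)$. ∎

### §3.2 A sharp degree bound

**Theorem 3.2.1.** *If $P$ has degree less than $2d$ and is symmetric on $M_d(K)$, then $P$ is a polynomial in $\Lambda_1,\dots,\Lambda_n$ in the free algebra $K\langle y\rangle$. For $n\ge2d$ this fails in degree $2d$.*

*Proof.* Upper triangular $d\times d$ matrices satisfy no nonzero identity of degree less than $2d$: multilinearize and substitute $e_{11},e_{12},e_{22},e_{23},\dots$.

The first assertion is clear for $d=1$. Let $d\ge2$, and let $P$ be homogeneous of degree $m<2d$. By Theorem 2.1.1 we may assume that $P$ vanishes on $M_{d-1}(K)$.

Evaluate $P$ on generic upper triangular $d\times d$ matrices. Let $a^p$ be the vector of $(p,p)$ entries of $y_1,\dots,y_n$. An entry of $P(y)$ is a sum over increasing chains of indices. A chain that omits an index is computed in size $d-1$, so it contributes zero. Thus $P(y)=\Phi e_{1d}$, where $\Phi$ is multilinear over $K[a]$ in the $d-1$ vectors of superdiagonal entries.

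For $p<q$, the $(p,q)$ entry of (1.1) is $-J(a^p,a^q)$ applied to the vector of $(p,q)$ entries of $y$, plus a polynomial in entries nearer to the diagonal. By Lemma 1.2.1, the entries of the $\Lambda_k$ above the diagonal are algebraically independent over $K(a)$. Moreover, $\Phi$ is multilinear over $K(a)$ in the vectors $\xi^1,\dots,\xi^{d-1}$, where $\xi^p_k=(\Lambda_k)_{p,p+1}$. By Theorem 3.1.1 ii), its coefficients lie in $K[a]$.

Put $\delta^p=\Lambda(a^{p+1})-\Lambda(a^p)$. Conjugation by $1+e_{p,p+1}$ adds $\delta^p$ to $\xi^p$. It fixes $\Phi$, the diagonal and the other $\xi^q$. So $\Phi$ vanishes when $\xi^p$ is replaced by $\delta^p$.

The ring $K[a]$ is a free graded module over the polynomial ring $\bigotimes_pK[\delta^p]$. Let $H$ be the span of a homogeneous basis. Then
$$\Phi\in H\otimes N_1\otimes\dots\otimes N_{d-1},$$
where $N_p$ is the module of syzygies of $\delta_1^p,\dots,\delta_n^p$ over $K[\delta^p]$. This module is generated by the elements $\delta_k^p\xi_l^p-\delta_l^p\xi_k^p$, which have degree $k+l\ge3$.

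So $\Phi=0$ unless $3(d-1)\le m\le2d-1$, that is, unless $d=2$ and $m=3$. In that case $\Phi$ lies in a one-dimensional space, and subtracting a multiple of $[\Lambda_1,\Lambda_2]$ from $P$ makes it zero. Now $P$ vanishes on upper triangular matrices, so $P=0$.

For $n\ge2d$, the standard polynomial in $y_1,\dots,y_{2d}$ vanishes on $M_d(K)$ by the Amitsur–Levitzki theorem, so it is symmetric there. Suppose that it equals $Q(\Lambda)$, where $Q$ has weight $2d$ and $\Lambda_k$ has weight $k$. The map $\Lambda$ is dominant on $M_d(K)^n$, so $Q$ is an identity of $M_d(K)$. Its monomials then have length at least $2d$. This forces $Q=c\Lambda_1^{2d}$ with $c\ne0$, which is not an identity. ∎

## IV. Algebras on which the theorem holds without loss

In this chapter $\operatorname{char}K=0$.

### §4.1 Classification

We say that *the fundamental theorem holds on $R$* if every $P\in K\langle y\rangle$ which is symmetric on $R$ agrees on $R^n$ with a polynomial over $K$ in $\Lambda_1,\dots,\Lambda_n$.

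**Theorem 4.1.1.** *Fix $n\ge2$. The fundamental theorem holds on an algebra $R$ if and only if $R$ satisfies no nonzero polynomial identity or $R$ satisfies $[[a,b],c]=0$.*

In particular, it holds on a skew-field exactly when the skew-field is commutative or infinite-dimensional over its centre.

Let $I\subset K\langle y\rangle$ be the ideal of identities of $R$ in $n$ variables, and put $F=K\langle y\rangle/I$. The property in question depends only on $I$. If $I=0$, it holds by Theorem 2.1.1. So from now on $R$ is a PI algebra.

### §4.2 Proof of Theorem 4.1.1

**IV.2.1. Symbols.** The algebra $F$ is graded. It carries an action of $GL_n$ and derivations $\partial_i$ with $\partial_iy_j=\delta_{ij}$. Call an element *proper* if all $\partial_i$ kill it, that is, if it is unchanged when scalars are added to the variables. Proper elements are the linear combinations of products of iterated commutators [Dr, §4.3].

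For $0\neq P\in F$ write $P(\mu+z)=\sum_kP_k(\mu;z)$, with $P_k(\mu;\cdot)\in F_k$. The first $P_k$ which is not identically zero is the *symbol* of $P$, and $k$ is its *order*. We need three facts.

(a) The symbol takes proper values, because $\partial_iP_k=\partial P_{k-1}/\partial\mu_i$. For the same reason, the first nonzero term of the expansion of $P(y^\sigma)-P(y)$ at $x=\mu+z$, taken modulo $I$, has proper values.

(b) If $P$ has order $k$, then by (1.3) the latter expansion has no terms of degree less than $k$. Its term of degree $k$ is $P_k(\sigma\mu;\sigma z)-P_k(\mu;z)$.

(c) Let $J_\mu$ be the Jacobian matrix of the ordinary elementary symmetric functions. It is generically invertible. So if $Q\in F$ has symbol $Q_k$, then $Q(\Lambda)$ has symbol $Q_k(\Lambda(\mu);J_\mu z)$.

**IV.2.2. Sufficiency.** Suppose that $R$ satisfies $[[a,b],c]=0$. The proper part of $F_k$ is then spanned by the products $[z_{i_1},z_{i_2}]\cdots[z_{i_{k-1}},z_{i_k}]$, which are alternating in their indices [Dr, §5.1]. So it is zero or isomorphic to $\bigwedge^kK^n$, and it is zero for odd $k$.

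Identify $z_i$ with $d\mu_i$. By (a) and (b), the symbol of a nonzero symmetric $P\in F$ is an $S_n$-invariant polynomial differential form of even degree $k\le n$. Solomon's theorem [S] states that every invariant polynomial $k$-form can be written as
$$\sum q_{i_1\dots i_k}(\Lambda(\mu))\,d\Lambda_{i_1}\wedge\dots\wedge d\Lambda_{i_k}$$
with polynomials $q_{i_1\dots i_k}$. By (c), this is the symbol of
$$\sum q_{i_1\dots i_k}(\Lambda)\,[\Lambda_{i_1},\Lambda_{i_2}]\cdots[\Lambda_{i_{k-1}},\Lambda_{i_k}],$$
with any ordering of the factors in $q_{i_1\dots i_k}$. Subtracting this polynomial from $P$ gives zero or raises the order. Orders are at most $n$, so after finitely many steps we reach zero.

**IV.2.3. Reduction to finite dimension.** Now suppose that $R$ does not satisfy $[[a,b],c]=0$ and that the fundamental theorem holds on $R$. We derive a contradiction.

The identity $[[a,b],b]=0$ makes $[[a,b],c]$ alternating, and hence zero by the Jacobi identity. So $[[y_1,y_2],y_2]\notin I$.

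Kemer's theorem [K] (see also [BRV, Theorem 1.1]) states that a finitely generated relatively free PI algebra embeds in a finite-dimensional algebra over an extension field $\Omega$. We take $\Omega$ algebraically closed and replace $R$ by the $\Omega$-span of $F$. This does not change $I$. Thus $R$ is now finite-dimensional over $\Omega$ and generated over $\Omega$ by $n$ elements. Polynomials still have coefficients in $K$.

Call an ideal $U$ of $R$ *verbal* if it is spanned over $\Omega$ by all values of a family of multilinear polynomials. Products of verbal ideals are verbal. Call $u\in K\langle y\rangle$ *$U$-valued* if $u(R^n)\subset U$. If $r\in R^n$ generates $R$, then a verbal ideal $U$ is spanned by the elements $u(r)$ with $U$-valued $u$.

**Lemma 4.2.1.** *Let $e\in R$ be an idempotent, and let $\mu_1,\dots,\mu_n,\nu_1,\dots,\nu_n$ be distinct scalars. Put $y_i^0=\mu_i(1-e)+\nu_ie$, and define $y'^0$ in the same way with $\nu_1$ and $\nu_2$ exchanged. Then every Zariski neighbourhood of $(y^0,y'^0)$ contains a pair $(y,y')$ such that $\Lambda(y)=\Lambda(y')$ and this tuple generates $R$.*

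*Proof.* We have $\Lambda(y^0)=\Lambda(y'^0)$. Lemma 1.2.1, applied to each Peirce component of $R$ with respect to $e$, shows that $\Lambda:R^n\to R^n$ is étale at both points. So the fibre product $\{\Lambda(y)=\Lambda(y')\}$ is étale over $R^n$ at $(y^0,y'^0)$. Étale maps are open, and the generating tuples form a dense open set. ∎

There are three cases.

**IV.2.4. $R$ has a noncommutative simple quotient.** Let $d\ge2$ be the largest size of a simple quotient $\rho:R\to M_d(\Omega)$. The verbal ideal $V$ defined by the identities of $M_d(K)$ lies in the radical, so it is nilpotent.

The Capelli polynomial
$$c(a;b)=\sum_{\pi\in S_{d^2}}\operatorname{sgn}(\pi)\,a_{\pi(1)}b_1\cdots a_{\pi(d^2)}b_{d^2}$$
is nonzero on $M_d$ and zero on smaller matrices. Let $E$ be a sufficiently high power of the ideal generated by its values. Then $E=E^2\ne0$, and $E$ maps to zero in every simple quotient of size less than $d$. Take the largest $k\geq 0$ for which $U=(EV)^kE\ne0$. Then $UE=U$ and $UVE=0$.

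Put $\delta_zc=\sum_jc(a_1,\dots,za_j,\dots,a_{d^2};b)$. On $M_d$ we have Razmyslov's identity $\delta_zc=d\operatorname{tr}(z)\,c$. It holds because $c$ is alternating in $d^2$ variables and left multiplication by $z$ has trace $d\operatorname{tr}z$. Consider
$$P=u(\Lambda)\cdot\sum_i(\delta_{y_i}^2c)(a;b)\cdot u'(\Lambda),$$
where $u$ is $U$-valued, $u'$ is $E$-valued, and the $a_j,b_j$ are polynomials in $\Lambda$.

The middle factor is symmetric on $M_d(K)$, since $\operatorname{tr}y_i=\operatorname{tr}x_i$. So over $R[[h]]$ a permutation changes it by an element of $V[[h]]$. As $UVE=0$, the polynomial $P$ is symmetric on $R$. By our assumption, $P(y)=P(y')$ whenever $\Lambda(y)=\Lambda(y')$.

Choose an idempotent $e$ which has rank one in every quotient $\rho$ of size $d$. For $\phi_\rho(y)=\sum_i(\operatorname{tr}\rho(y_i))^2$ we have
$$\phi_\rho(y^0)-\phi_\rho(y'^0)=2(d-1)(\mu_1-\mu_2)(\nu_1-\nu_2)\ne0.$$
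Take $(y,y')$ as in Lemma 4.2.1, with $\phi_\rho(y)\ne\phi_\rho(y')$ for all these $\rho$. Since $\Lambda(y)$ generates $R$, the ideal $X=\{r:UrE=0\}$ contains
$$\sum_i\bigl(\delta^2_{y_i}c-\delta^2_{y'_i}c\bigr)(a;b)\qquad\text{for all }a_j,b_j\in R.$$
Hence $\rho(X)\ne0$ for each $\rho$ of size $d$, and all simple quotients of $R/X$ are smaller. The image of $E$ in $R/X$ is then both nilpotent and idempotent, so $E\subset X$. This gives $U=UEE=0$, a contradiction.

**IV.2.5. The simple quotients are commutative, and $R$ is not a product of local algebras.** Write $1=\sum e_\alpha$ with primitive orthogonal idempotents indexed by the characters $\alpha:R\to\Omega$. The ideal $\Gamma$ generated by the $e_\alpha Re_\beta$ with $\alpha\ne\beta$ is nonzero.

It is the verbal ideal of a sufficiently long iterated commutator. Indeed, $R/\Gamma$ is a product of local algebras, on which long commutators vanish, while $[r,e_\beta]=r$ for $r\in e_\alpha Re_\beta$ and $\alpha\neq\beta$.

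The commutator ideal $C$ of $R$ is nilpotent. Choose $k,l\ge0$ with $C^k\Gamma C^l\ne0$ and $k+l$ maximal. Let $u,g,u'$ be $C^k$-valued, $\Gamma$-valued and $C^l$-valued respectively. Since $y_i\equiv x_i$ modulo $C[[h]]$, the polynomial
$$P=u(\Lambda)\cdot\sum_iy_i\,g(\Lambda)\,y_i\cdot u'(\Lambda)$$
is symmetric on $R$. By our assumption it is a function of $\Lambda$.

Put $M=\Gamma/\{r\in\Gamma:C^krC^l=0\}$. This is a module over the commutative algebra $R/C\otimes_\Omega R/C$, and $e_\alpha Me_\beta\ne0$ for some $\alpha\ne\beta$. For every pair $(y,y')$ as in Lemma 4.2.1, the element $\sum_i(y_i\otimes y_i-y_i'\otimes y_i')$ kills $M$.

On $e_\alpha Me_\beta$ this element has the eigenvalue $\phi(y)-\phi(y')$, where $\phi(y)=\sum_i\alpha(y_i)\beta(y_i)$. For $e=e_\alpha$ we have
$$\phi(y^0)-\phi(y'^0)=(\mu_1-\mu_2)(\nu_1-\nu_2)\ne0.$$
So the pair can be chosen to make the eigenvalue nonzero, a contradiction.

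**IV.2.6. $R$ is a product of local algebras.** In a local factor every element is a scalar plus an element of the radical. So homogeneous proper elements of $F$ of large degree are zero.

Let $T\ne0$ be the ideal of $F$ generated by all $[[a,b],c]$. Its lowest homogeneous component is proper. Let $m$ be the largest degree in which $T$ has nonzero proper elements, and let $W$ be the $GL_n$-module of these elements.

The module $W$ does not contain $\bigwedge^mK^n$. Indeed, the only copy of this module in $K\langle y\rangle_m$ is spanned by standard polynomials. These are not consequences of $[[a,b],c]$, since they do not vanish on the Grassmann algebra.

So $W$ has a highest weight whose first entry $k$ is at least 2. Use the coordinates $\zeta=z_1-z_2,\ z_1+z_2,\ z_3,\dots,z_n$, and choose $0\ne u\in W$ homogeneous of degree $k$ in $\zeta$. Let $\varepsilon\in\{0,1\}$ be the parity of $k$.

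Take a point $\mu^0$ whose only coincidence is $\mu_1^0=\mu_2^0$. Take a polynomial $g(\mu)$ which is symmetric in $\mu_1,\mu_2$, equals 1 at $\mu^0$, and vanishes to order at least 2 at the other points of the $S_n$-orbit of $\mu^0$. Put
$$\omega(\mu;z)=\sum_{\sigma\in S_n}g(\sigma\mu)\,(\mu_{\sigma(1)}-\mu_{\sigma(2)})^\varepsilon\,u(\sigma z).$$
Modulo terms vanishing to order 2 at $\mu^0$,
$$\omega\equiv2g(\mu)(\mu_1-\mu_2)^\varepsilon u. \tag{4.1}$$

Write $\omega=\sum_jp_j(\mu)u_j(z)$ with $u_j\in W$. Put $P=\sum_jp_j(y)u_j(y)$, with any ordering of the factors in $p_j$. Then $P\in T$, and $P$ has order $m$ and symbol $\omega$.

The expansion of $P(y^\sigma)-P(y)$ has all its terms in $T$. By (b) it has no terms of degree at most $m$. By (a) and the choice of $m$, it is zero. So $P$ is symmetric, and by our assumption $P=Q(\Lambda)$ in $F$.

By (c), $\omega=Q_m(\Lambda(\mu);J_\mu z)$. The coefficient of $\zeta$ in $J_\mu z$ is divisible by $\mu_1-\mu_2$. So the part of $\omega$ of degree $k$ in $\zeta$ is divisible by $(\mu_1-\mu_2)^k$. This contradicts (4.1), because $k\ge2$ and $\varepsilon\le1$. Theorem 4.1.1 is proved. ∎

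## References

[A] S. A. Amitsur, *Generalized polynomial identities and pivotal monomials*, Trans. Amer. Math. Soc. **114** (1965), 210–226.

[BRV] A. Belov-Kanel, L. Rowen and U. Vishne, *Representability of affine algebras over an arbitrary field*, arXiv:1805.04450.

[Do] M. Domokos, *Relatively free invariant algebras of finite reflection groups*, Trans. Amer. Math. Soc. **348** (1996), 2217–2234.

[Dr] V. Drensky, *Free Algebras and PI-Algebras*, Springer, 2000.

[FS] D. Fuchs and A. Schwarz, *Matrix Vieta theorem*, arXiv:math/9410207.

[GLR] I. Gohberg, P. Lancaster and L. Rodman, *Matrix Polynomials*, Academic Press, 1982.

[GR1] I. Gelfand and V. Retakh, *Noncommutative Vieta theorem and symmetric functions*, in: The Gelfand Mathematical Seminars 1993–1995, Birkhäuser, 1996, 93–100.

[GR2] I. Gelfand and V. Retakh, *Quasideterminants, I*, Selecta Math. (N.S.) **3** (1997), 517–546.

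[K] A. R. Kemer, *Representability of reduced free algebras*, Algebra and Logic **27** (1988), 167–184.

[L] T. Lam, *Loop symmetric functions and factorizing matrix polynomials*, arXiv:1012.1262.

[O] A. Odesskii, *Set-theoretical solutions to the Yang–Baxter relation from factorization of matrix polynomials and θ-functions*, arXiv:math/0205051.

[R] Yu. P. Razmyslov, *The Jacobson radical in PI-algebras*, Algebra and Logic **13** (1974), 192–204.

[S] L. Solomon, *Invariants of finite reflection groups*, Nagoya Math. J. **22** (1963), 57–64.

[W] R. L. Wilson, *Invariant polynomials in the free skew field*, Selecta Math. (N.S.) **7** (2001), 565–586.
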